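\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{corollary}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[teor]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp refinement of the Pr\'ekopa-Leindler inequality]{A sharp refinement of the Pr\'ekopa-Leindler inequality in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colesanti, Saor\'in G\'omez and Yepes Nicol\'as showed that the Pr\'ekopa-Leindler inequality becomes linear when the projections of the two functions onto a hyperplane have equal integrals. We find the optimal inequality for projections onto a subspace of any codimension $k$, assuming that the function with the smaller integral is log-concave: the exponential implicit in the Pr\'ekopa-Leindler inequality is replaced by its Taylor polynomial of degree $k$. We obtain the corresponding sharp form of the Borell-Brascamp-Lieb inequality in the whole range $p\geq-1/n$. For $k\geq2$ we show that this range cannot be enlarged, and that the concavity assumption is unnecessary at $p=-1/n$ but cannot be dropped for $-1/n<p<\infty$.
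\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda\in(0,1)$ and let $f,g,h:\R^n\to[0,\infty]$ be measurable functions with $h((1-\lambda)x_1+\lambda x_2)\geq f(x_1)^{1-\lambda}g(x_2)^\lambda$ for all $x_1,x_2$. By the theorem of Pr\'ekopa \cite{Pr} and Leindler \cite{Le}, their integrals obey the same relation:
\begin{equation}\label{e:PL}
\int h\geq\Bigl(\int f\Bigr)^{1-\lambda}\Bigl(\int g\Bigr)^{\lambda}.
\end{equation}
This is one member of a family of inequalities indexed by $p\in[-\infty,\infty]$. For $a,b\in(0,\infty]$ let $M_p(a,b,\lambda)=((1-\lambda)a^p+\lambda b^p)^{1/p}$, understood as a limit when $p\in\{0,\pm\infty\}$ or an argument is infinite. If $a=0$ or $b=0$, put $M_p(a,b,\lambda)=0$.

\begin{definition}
Measurable functions $f,g,h:\R^n\to[0,\infty]$ form a \emph{$p$-triple} if
\[
h\bigl((1-\lambda)x_1+\lambda x_2\bigr)\geq M_p\bigl(f(x_1),g(x_2),\lambda\bigr)\quad\text{for all }x_1,x_2\in\R^n.
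\]
A function $f$ is \emph{$p$-concave} (\emph{log-concave} if $p=0$) if $(f,f,f)$ is a $p$-triple for every $\lambda\in(0,1)$.
\end{definition}

In the notation of \cite{CSY}, the condition reads $h\geq(1-\lambda)f\star_p\lambda g$. It becomes weaker as $p$ decreases.

\begin{theorem}[Borell-Brascamp-Lieb inequality \cite{Bo,BL}]\label{t:BBL}
Let $-1/n\leq p\leq\infty$ and $\gamma=p/(1+np)\in[-\infty,1/n]$. Every $p$-triple on $\R^n$ satisfies
\[
\int h\geq M_\gamma\Bigl(\int f,\int g,\lambda\Bigr).
\]
\end{theorem}

Infinite values and integrals are covered by truncation. For $p=\infty$ and characteristic functions, Theorem \ref{t:BBL} is the Brunn-Minkowski inequality; see \cite{G,Sch}. A classical refinement, due to Bonnesen \cite[Section 50]{BF}, says that
\[
\vol\bigl((1-\lambda)K+\lambda L\bigr)\geq(1-\lambda)\vol(K)+\lambda\vol(L)
\]
if the projections $K|H$ and $L|H$ of two convex bodies onto a hyperplane $H$ have equal volume. Its functional version uses the following notion.

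\begin{definition}
For a linear subspace $H\subset\R^n$ and $x\in H$, let
\[
\proj_H(f)(x)=\sup_{y\in H^\perp}f(x+y),\qquad \pi_H(f)=\int_H\proj_H(f).
\]
In particular $\pi_{\{0\}}(f)=\sup f$. Whenever we write $\pi_H(f)$, the projection is assumed to be measurable. This is automatic if $f$ is Borel or $p$-concave.
\end{definition}

\begin{theorem}[Colesanti, Saor\'in G\'omez and Yepes Nicol\'as {\cite[Theorems 1.5 and 1.6]{CSY}}]\label{t:CSY}
Let $p\geq-1/n$, let $H$ be a hyperplane, and let $(f,g,h)$ be a $p$-triple with $f,g$ $p$-concave and $\pi_H(f)=\pi_H(g)$. Then
\begin{equation}\label{e:linear}
\int h\geq(1-\lambda)\int f+\lambda\int g.
\end{equation}
\end{theorem}

They also prove \eqref{e:linear} for measurable functions, if either the projections coincide pointwise or certain auxiliary functions are measurable. For maximal hyperplane sections in place of projections, it goes back to Henstock and Macbeath \cite{HM} when $n=1$, and to Dancs and Uhrin \cite{DU} in general.

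For subspaces of codimension $k\geq2$, the natural guess is that the arithmetic mean should be replaced by $M_{1/k}$. Hern\'andez Cifre and Yepes Nicol\'as \cite{HY1} disproved this, already for convex bodies with a common projection, and obtained some substitute inequalities. In \cite{HY2} they recovered the exponent $1/k$, for bodies and for functions, under a different projection hypothesis. To our knowledge, the optimal inequality under the hypothesis $\pi_H(f)=\pi_H(g)$ has not been found. We determine it here.

From now on, \emph{$H$ is a subspace of $\R^n$ of codimension $k\in\{1,\dots,n\}$}. Inequality \eqref{e:PL} says that $\int g=e^r\int f$ implies $\int h\geq e^{\lambda r}\int f$. The effect of the projection hypothesis is to truncate the exponential series.

\begin{teor}\label{t:PL}
Let $(f,g,h)$ be a $0$-triple with $f$ log-concave, $0<\int f\leq\int g<\infty$ and $\pi_H(g)\leq\pi_H(f)$. If $r\geq0$ is defined by
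\[
\int g=\sum_{j=0}^k\frac{r^j}{j!}\int f,\qquad\text{then}\qquad
\int h\geq\sum_{j=0}^k\frac{(\lambda r)^j}{j!}\int f.
\]
The bound is attained for all $n$, $k$, $\lambda$ and $r$.
\end{teor}

For $k=1$ this is \eqref{e:linear}. For $k=2$, writing $I_f=\int f$ and $I_g=\int g$, it reads
\[
\int h\geq(1-\lambda)I_f+\lambda^2I_g+\lambda(1-\lambda)\sqrt{I_f(2I_g-I_f)}.
\]
For $k=n$ the projection hypothesis is just $\sup g\leq\sup f$. Any two log-concave functions with positive finite integrals satisfy the hypotheses after they are divided by $\pi_H(f)$ and $\pi_H(g)$ and, if necessary, interchanged. So the theorem gives the exact minimum of $\int h$ in terms of the four numbers $\int f$, $\int g$, $\pi_H(f)$, $\pi_H(g)$.

Theorem \ref{t:PL} is the case $p=0$ of our main result. For $-\infty<\gamma\leq1/n$ let
\[
\Phi(r)=\Phi_{k,\gamma}(r)=\sum_{j=0}^k\frac{r^j}{j!}\prod_{i=0}^{j-1}(1-i\gamma)
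\]
be the Taylor polynomial of degree $k$ of $(1+\gamma r)^{1/\gamma}$. Its coefficients are positive.

\begin{teor}\label{t:main}
Let $-1/n<p\leq\infty$ and $\gamma=p/(1+np)$. Let $(f,g,h)$ be a $p$-triple with $f$ $p$-concave, $0<\int f\leq\int g<\infty$ and $\pi_H(g)\leq\pi_H(f)$. If $r\geq0$ is defined by $\int g=\Phi(r)\int f$, then
\begin{equation}\label{e:main}
\int h\geq\Phi(\lambda r)\int f.
\end{equation}
For all $\lambda$ and $r$, equality is attained by $p$-concave functions with $\proj_H(f)=\proj_H(g)$.
\end{teor}

For $r>0$ the bound is strictly larger than that of Theorem \ref{t:BBL}, except when $(k,p)=(n,\infty)$, where the two coincide. For sets we obtain the following.

\begin{corollary}\label{c:sets}
Let $K\subset\R^n$ be a convex body with interior points, and let $L$ be a compact set with $\vol_{n-k}(L|H)\leq\vol_{n-k}(K|H)$ and $\vol(L)=\vol(K)\sum_{j=0}^k\binom njr^j$, $r\geq0$. Then
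\[
\vol\bigl((1-\lambda)K+\lambda L\bigr)\geq\vol(K)\sum_{j=0}^k\binom nj(\lambda r)^j.
\]
If $L$ is convex, the mixed volume $V(L[n-1],K)$ is at least $\vol(K)\sum_{j=0}^k\binom{n-1}jr^j$. Both bounds are attained.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} with $p=\infty$, noting that $\Phi_{k,1/n}(nr)=\sum_{j\leq k}\binom njr^j$. The resulting inequality is an equality at $\lambda=1$, where the derivative of its left side is $n(\vol(L)-V(L[n-1],K))$. Comparing derivatives gives the second bound. The extremals of Section \ref{s:sharp} are $K=\mathrm{conv}(B_H\cup B_{H^\perp})$ and $L=K+rB_{H^\perp}$, where $B_E$ is the unit ball of $E$.
\end{proof}

The cases $k=1$ and $k=n$ are the inequalities of Bonnesen and Brunn-Minkowski. For $k=n-1$ and convex $L$, the corollary can also be derived from Diskant's inradius inequality \cite{Di}, \cite[Section 7.2]{Sch}. The cases $2\leq k\leq n-2$ appear to be new even for convex bodies.

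At the endpoint $p=-1/n$ no concavity is needed.

\begin{teor}\label{t:meas}
Let $(f,g,h)$ be a $p$-triple.
\begin{enumerate}
\item[(i)] If $p\geq-1/n$, $\int f\leq\int g<\infty$ and $\pi_H(g)\leq\pi_H(f)$, then
\[
\int h\geq(1-\lambda^k)\int f+\lambda^k\int g.
\]
\item[(ii)] If $p\geq-1/(n-k)$ and $\pi_H(f)=\pi_H(g)$, then $\int h\geq(1-\lambda)^k\int f+\lambda^k\int g$.
\end{enumerate}
\end{teor}

Part (i) is optimal for $p=-1/n$. Part (ii) is an easy by-product, in the spirit of \cite{DU} and \cite{HY1}. We record it because, for $k=1$, it extends Theorem \ref{t:CSY} to measurable functions and to the optimal range $p\geq-1/(n-1)$, with no auxiliary assumptions.

One would like to remove the concavity of $f$ from Theorem \ref{t:main}, or to go below $p=-1/n$. Proposition \ref{p:limits} shows that for $k\geq2$ both are impossible. We do not determine the best bound for a merely measurable $f$ when $k\geq2$ and $p>-1/n$, nor do we classify all extremals.

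Section \ref{s:background} reduces the problem to $H=\{0\}$ and proves a convexity property of $\Phi$. Section \ref{s:main} contains the proof of Theorem \ref{t:main}, and Section \ref{s:meas} contains that of Theorem \ref{t:meas} and the counterexamples.

\section{Background material and auxiliary results}\label{s:background}

We write points of $\R^n$ as $(x,y)\in H\times H^\perp$, and $\kappa_k$ is the volume of the unit ball of $\R^k$. For $p\geq-1/(n-k)$ we put
\[
q=\frac{p}{1+(n-k)p}.
\]
Thus $q=p$ if $k=n$, and $q>-1/k$ exactly when $p>-1/n$. In that case $\gamma=q/(1+kq)$.

\subsection{Symmetrization along the fibres}

The next result combines the two symmetrizations used in \cite{CSY}, now in codimension $k$. Applying Theorem \ref{t:BBL} in dimension $n-k$ is what gives the wider range of $p$, as in \cite{DU}.

\begin{prop}\label{p:reduction}
Let $p\geq-1/(n-k)$ and let $(f,g,h)$ be a $p$-triple on $\R^n$. There is a $q$-triple $(F,G,Z)$ on $H^\perp\cong\R^k$ with the same three integrals, and with $\sup F=\pi_H(f)$ and $\sup G=\pi_H(g)$. If $f$ is $p$-concave, then $F$ is $q$-concave.
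\end{prop}

\begin{proof}
We may assume $k<n$. For a Borel function $\phi\geq0$ and $y\neq0$ let
\[
\phi^*(x,y)=\sup\bigl\{v>0:\ \vol_k\{\phi(x,\cdot)>v\}>\kappa_k|y|^k\bigr\},\qquad\sup\emptyset=0.
\]
This function is Borel, and $\phi^*(x,\cdot)$ is equimeasurable with $\phi(x,\cdot)$. Choose Borel minorants of $f,g$ and a Borel majorant of $h$ that agree with them almost everywhere, and call their rearrangements $f^*,g^*,h^*$. At $y=0$ set $f^*=\proj_H(f)$, $g^*=\proj_H(g)$ and $h^*=\infty$.

We claim that $(f^*,g^*,h^*)$ is a $p$-triple. Let $(x,y)=(1-\lambda)(x_1,y_1)+\lambda(x_2,y_2)$ with $y\neq0$, and let $0<v_1<f^*(x_1,y_1)$ and $0<v_2<g^*(x_2,y_2)$. There are nonempty compact sets $X_1,X_2\subset H^\perp$ on which $f(x_1,\cdot)>v_1$ and $g(x_2,\cdot)>v_2$ respectively, with $\vol_k(X_i)>\kappa_k|y_i|^k$ whenever $y_i\neq0$. On $(1-\lambda)X_1+\lambda X_2$ we have $h(x,\cdot)\geq M_p(v_1,v_2,\lambda)$. By the Brunn-Minkowski inequality this set has volume greater than $\kappa_k|y|^k$. Hence $h^*(x,y)\geq M_p(v_1,v_2,\lambda)$, and the claim follows.

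Let $F(y),G(y),Z(y)$ be the integrals of $f^*(\cdot,y),g^*(\cdot,y),h^*(\cdot,y)$ over $H$. They form a $q$-triple by Theorem \ref{t:BBL} in $H$, and they have the required integrals by Fubini's theorem. Since $f^*(x,y)\leq\proj_H(f)(x)$, we have $\sup F=F(0)=\pi_H(f)$, and similarly for $G$.

If $f$ is $p$-concave, apply this to $(f,f,f)$ for each $\lambda$. Then $Z=F$ away from the origin, since the choice of Borel representative does not affect these values. As $F$ is largest at the origin, it is $q$-concave.
\end{proof}

\subsection{A parametrization of the levels}\label{s:levels}

Let $-1/k<q<\infty$. Put $T=1/q$ if $q>0$ and $T=\infty$ otherwise. On $I=[0,T)$ define
\[
\ell(t)=1-qt,\qquad\omega(t)=\ell(t)^{1/q},\qquad\Omega(t)=\ell(t)^k\omega(t),
\]
with $\omega(t)=e^{-t}$ if $q=0$. Both $\omega$ and $\Omega$ decrease from $1$ to $0$. For $u=(1-\lambda)s+\lambda t$ we have
\begin{equation}\label{e:means}
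\omega(u)=M_q\bigl(\omega(s),\omega(t),\lambda\bigr),\qquad\Omega(u)=M_\gamma\bigl(\Omega(s),\Omega(t),\lambda\bigr).
\end{equation}
Let $\mu$ be the probability measure on $I$ with density $-\omega'=\omega/\ell$. Integration by parts gives its moments
\[
m_j=\int_Iz^j\dd\mu(z)=\prod_{i=1}^j\frac{i}{1+iq},\qquad0\leq j\leq k.
\]
Consider the polynomial $W(\rho,\sigma)=\int_I(\rho+\sigma z)^k\dd\mu(z)$. Expanding it, we find
\begin{equation}\label{e:WPhi}
W(\rho,\sigma)=m_k\sigma^k\,\Phi\bigl((1+kq)\rho/\sigma\bigr)\qquad(\sigma>0).
\end{equation}
For $\rho,\sigma\geq0$ not both zero, the partial derivatives $W_\rho$ and $W_\sigma$ are positive. We set $R=W_\sigma/W_\rho$.

\begin{lemma}\label{l:convex}
For fixed $\sigma\geq0$, the function $\rho^k/W_\rho$ is nondecreasing in $\rho$, and $R$ is convex in $\rho$.
\end{lemma}

\begin{proof}
If $\sigma=0$ these functions are $\rho/k$ and $m_1$. Let $\sigma>0$; by continuity we may restrict to $\rho>0$. Put
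\[
Q(w)=\int_I(1+wz)^{k-1}\dd\mu(z)=\sum_{j=0}^{k-1}\alpha_jw^j,\qquad\alpha_j=\binom{k-1}{j}m_j.
\]
Then $k\rho^k/W_\rho=\rho/Q(\sigma/\rho)$, which increases with $\rho$.

Integration by parts, using $\omega\dd z=(1-qz)\dd\mu$, gives $W=\rho^k+\sigma W_\rho-q\sigma W_\sigma$. Together with Euler's relation $kW=\rho W_\rho+\sigma W_\sigma$, this yields
\begin{equation}\label{e:R}
(1+kq)\,\sigma R=k\sigma-\rho+\frac{\rho}{Q(\sigma/\rho)}.
\end{equation}
If $\phi$ is convex on $(0,\infty)$, so is $\rho\mapsto\rho\,\phi(\sigma/\rho)$. It therefore suffices to show that $1/Q$ is convex, that is, $2Q'^2\geq QQ''$.

The ratios $\alpha_j/\alpha_{j-1}=(k-j)/(1+jq)$ decrease with $j$, because $1+kq>0$. So the sequence $(\alpha_j)$, continued by zeros, is log-concave. After symmetrizing in the two indices, the coefficient of $w^d$ in $w^2(2Q'^2-QQ'')$ is
\[
\sum_{i=0}^d\alpha_i\alpha_{d-i}\Bigl(3i(d-i)-\frac{d(d-1)}2\Bigr).
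\]
The expressions in parentheses add up to zero. Both they and the products $\alpha_i\alpha_{d-i}$ are nonincreasing functions of $|i-d/2|$. By Chebyshev's sum inequality the coefficient is nonnegative.
\end{proof}

\begin{remark*}
For $q=0$, the convexity of $\rho/Q(1/\rho)$ is a known property of Erlang's loss formula \cite{Ha}. Note also that \eqref{e:WPhi}, \eqref{e:R} and Euler's relation give
\[
\frac{\Phi(r)}{\Phi'(r)}=1+\gamma r+\frac{\rho}{kQ(1/\rho)},\qquad r=(1+kq)\rho>0.
\]
Hence $(\Phi/\Phi')'>\gamma$, so $\Phi^\gamma/\gamma$ (or $\log\Phi$, if $\gamma=0$) is strictly concave. Thus $\Phi(\lambda r)>M_\gamma(1,\Phi(r),\lambda)$ for $r>0$, which is the strict improvement of Theorem \ref{t:BBL} claimed in the introduction.
\end{remark*}

\section{Proof of the main result}\label{s:main}

We keep the notation of Section \ref{s:levels} and always write $u=(1-\lambda)s+\lambda t$.

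\subsection{A one-dimensional inequality}

In the next proposition, $a^k,b^k,c^k$ stand for the volumes of the level sets of $F,G,Z$. In the extremal case $a,b,c$ are affine functions with the same slope. We compare with such a configuration at every pair of levels $(s,t)$, and show that the difference has a nonpositive derivative in at least one of the two variables.

\begin{prop}\label{p:key}
Let $a,b,c:I\to[0,\infty)$ belong to $L^k(\mu)$, and put
\[
A(s)=\int_s^Ta^k\dd\mu,\qquad B(t)=\int_t^Tb^k\dd\mu,\qquad C(u)=\int_u^Tc^k\dd\mu.
\]
Suppose that:
\begin{enumerate}
\item[(a)] $a$ is concave, nondecreasing and not identically zero, $a(0)=0$, and its right derivative at $0$ is finite;
\item[(b)] $b$ is continuous with compact support in $I$, and $c$ is right-continuous;
\item[(c)] $c(u)\geq(1-\lambda)a(s)+\lambda b(t)$ whenever $b(t)>0$;
\item[(d)] $C(u)\geq M_\gamma(A(s),B(t),\lambda)$ for all $s,t\in I$.
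\end{enumerate}
If $B(0)=\Phi(r)A(0)$ with $r\geq0$, then $C(0)\geq\Phi(\lambda r)A(0)$.
\end{prop}

\begin{proof}
\emph{Step 1: the comparison function.} The substitution $z=t+\ell(t)z'$ gives
\[
\Lambda(t,P,\sigma):=\int_t^T(P+\sigma z)^k\dd\mu(z)=\Omega(t)\,W(\rho,\sigma),\qquad\rho=\frac{P+\sigma t}{\ell(t)}.
\]
With $\xi=\Omega/\ell$, the partial derivatives of $\Lambda$ are
\begin{equation}\label{e:partials}
\Lambda_t=-\xi(t)\rho^k,\qquad\Lambda_P=\xi(t)W_\rho,\qquad\Lambda_\sigma=\xi(t)W_\rho\cdot\bigl(t+\ell(t)R\bigr).
\end{equation}

For $s\in I$ let $\rho_0=a(s)/\ell(s)$. Since $a$ is nondecreasing, $A(s)/\Omega(s)\geq\rho_0^k$. So there is a unique $\sigma=\sigma(s)\geq0$ with $W(\rho_0,\sigma)=A(s)/\Omega(s)$, and $(\rho_0,\sigma)\neq(0,0)$ because $A(s)>0$. On the set
\[
D=\bigl\{(s,t)\in I^2:\ A(s)/\Omega(s)\leq B(t)/\Omega(t)\bigr\},
\]
which contains $(0,0)$, define $\rho_1\geq\rho_0$ by $W(\rho_1,\sigma)=B(t)/\Omega(t)$. Put $P_0=a(s)-\sigma s$ and $P_1=\ell(t)\rho_1-\sigma t$, so that
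\begin{equation}\label{e:lines}
\Lambda(s,P_0,\sigma)=A(s),\qquad\Lambda(t,P_1,\sigma)=B(t).
\end{equation}
Finally, let
\[
\Psi(s,t)=\Lambda\bigl(u,(1-\lambda)P_0+\lambda P_1,\sigma\bigr)=\Omega(u)\,W(\bar\rho,\sigma),
\]
where $\bar\rho=(1-\theta)\rho_0+\theta\rho_1$ and $\theta=\lambda\ell(t)/\ell(u)\in(0,1)$. We shall prove that
\[
\Theta(s,t):=C(u)-\Psi(s,t)\geq0
\]
at $(0,0)$. There $\rho_0=0$ and $\theta=\lambda$, so $\Psi(0,0)=\Phi(\lambda r)A(0)$ by \eqref{e:WPhi}, and this is the assertion.

At points of $D$ where $\rho_0=\rho_1$, \eqref{e:means} gives $\Psi=M_\gamma(A(s),B(t),\lambda)$. Hence $\Theta\geq0$ at such points, by (d).

\smallskip
\emph{Step 2: where $\rho_0<\rho_1$, either $\partial_s\Theta\leq0$ or $\partial_t\Theta\leq0$.} All derivatives are taken from the right. They exist because $a$ is right-differentiable, $A$ and $B$ are $C^1$, $c$ is right-continuous, and the implicit function theorem applies to $W$. We omit the argument $\sigma$ from $W_\rho$ and $R$. With $\beta=b(t)/\ell(t)$ and $\zeta=c(u)/\ell(u)$, we have
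\begin{equation}\label{e:C}
\partial_s\,C(u)=-(1-\lambda)\xi(u)\zeta^k,\qquad\partial_t\,C(u)=-\lambda\xi(u)\zeta^k,
\end{equation}
and (c) says that $\zeta\geq(1-\theta)\rho_0+\theta\beta$ if $\beta>0$.

Suppose first that $\beta\geq\rho_1$. Then $\beta>0$, so $\zeta\geq\bar\rho$. We differentiate \eqref{e:lines} in $s$, using \eqref{e:partials} and $A'(s)=-\xi(s)\rho_0^k$:
\[
P_0'=-\bigl(s+\ell(s)R(\rho_0)\bigr)\sigma',\qquad\partial_sP_1=-\bigl(t+\ell(t)R(\rho_1)\bigr)\sigma'.
\]
Since $a=P_0+\sigma s$, the first formula gives $a'(s)-\sigma=-\ell(s)R(\rho_0)\sigma'$. Now $a'(s)\geq\sigma$. Otherwise concavity would give $a(z)<P_0+\sigma z$ for all $z>s$, contradicting \eqref{e:lines}. Therefore $\sigma'\leq0$. By \eqref{e:partials},
\[
\partial_s\Psi=-(1-\lambda)\xi(u)\bar\rho^{\,k}+\Omega(u)W_\rho(\bar\rho)\,\sigma'\,\bigl[R(\bar\rho)-(1-\theta)R(\rho_0)-\theta R(\rho_1)\bigr].
\]
The bracket is nonpositive by Lemma \ref{l:convex}. Thus $\partial_s\Psi\geq-(1-\lambda)\xi(u)\zeta^k$, and $\partial_s\Theta\leq0$ by \eqref{e:C}.

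Suppose now that $\beta<\rho_1$. Then $\zeta\geq\bar\rho\beta/\rho_1$. This is trivial if $\beta=0$, and otherwise
\[
\zeta\geq(1-\theta)\rho_0+\theta\beta\geq(1-\theta)\rho_0\frac{\beta}{\rho_1}+\theta\beta=\frac{\bar\rho\beta}{\rho_1}.
\]
The quantities $\sigma$ and $P_0$ do not depend on $t$. Differentiating \eqref{e:lines} in $t$ gives $\partial_tP_1=(\rho_1^k-\beta^k)/W_\rho(\rho_1)$. Since $\bar\rho\leq\rho_1$, Lemma \ref{l:convex} gives $W_\rho(\bar\rho)/W_\rho(\rho_1)\geq(\bar\rho/\rho_1)^k$. Hence
\[
\partial_t\Psi=\lambda\xi(u)\Bigl[-\bar\rho^{\,k}+\frac{W_\rho(\bar\rho)}{W_\rho(\rho_1)}(\rho_1^k-\beta^k)\Bigr]
\geq-\lambda\xi(u)\Bigl(\frac{\bar\rho\beta}{\rho_1}\Bigr)^k\geq-\lambda\xi(u)\zeta^k,
\]
and $\partial_t\Theta\leq0$ by \eqref{e:C}.

\smallskip
\emph{Step 3: a minimum principle.} Suppose that $\Theta(0,0)<0$. Choose $\varepsilon>0$ so small that the continuous function
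\[
\Theta_\varepsilon(s,t)=\Theta(s,t)+\varepsilon\bigl(\omega(s)+\omega(t)\bigr)
\]
is negative at $(0,0)$. We check that it attains its minimum on $D$.

The set $D$ is closed in $I^2$. Since $b$ has compact support and $A>0$, the variable $t$ stays in a compact subset of $I$ on $D$. So $B(t)/\Omega(t)\leq M$ on $D$ for some constant $M$. If $q>0$, then $A(s)/\Omega(s)\geq(a(s)/\ell(s))^k\to\infty$ as $s\to T$, and $D$ is compact. If $q\leq0$, then $\Theta_\varepsilon\geq-\Psi\geq-M\Omega(u)$, and the last expression tends to $0$ as $s\to\infty$. In both cases the minimum is attained.

At a minimum point $\Theta<0$, so $\rho_0<\rho_1$ by Step 1. A small increase of $s$ or of $t$ therefore keeps the point in $D$, and both right derivatives of $\Theta_\varepsilon$ are nonnegative. As $\omega'<0$, both right derivatives of $\Theta$ are positive. This contradicts Step 2.
\end{proof}

\subsection{Proof of inequality \eqref{e:main}}

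If $r=0$, or if $(k,p)=(n,\infty)$, then \eqref{e:main} is Theorem \ref{t:BBL}. So we assume that $r>0$ and $-1/k<q<\infty$, and also that $\int h<\infty$. Let $(F,G,Z)$ be given by Proposition \ref{p:reduction}.

The function $F$ is bounded. Indeed, take $q'\in(-1/k,0)$ with $q'\leq q$, and $\delta>0$ such that $E=\{F>\delta\}$ has positive volume. For $\eta\in(0,1)$ and any $y_0$, we have $F\geq M_{q'}(F(y_0),\delta,\eta)$ on $(1-\eta)y_0+\eta E$. If $F$ were unbounded, this would give $\int F\geq\eta^{k+1/q'}\delta\,\vol_k(E)$, which is impossible as $\eta\to0$. After multiplying the triple by a constant, we may thus assume $\sup G\leq\sup F=1$.

Let $a_0(t)$, $b_0(t)$ and $c_0(t)$ be the $k$th roots of the volumes of $\{F>\omega(t)\}$, $\{G>\omega(t)\}$ and $\{Z>\omega(t)\}$. These are finite nondecreasing functions on $I$. Let $c(t)=c_0(t+)$, which equals $c_0$ almost everywhere. By \eqref{e:means},
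\[
\{Z>\omega(u)\}\supset(1-\lambda)\{F>\omega(s)\}+\lambda\{G>\omega(t)\}.
\]
The set $\{F>\omega(s)\}$ is nonempty for $s>0$. So the Brunn-Minkowski inequality gives (c) for $a_0,b_0,c$ when $s>0$, and the case $s=0$ follows by right-continuity of $c$. The same argument applied to $(F,F,F)$ shows that $a_0$ is concave on $(0,T)$.

Next, $\int_s^Ta_0^k\dd\mu=\int\min\{F,\omega(s)\}$, and similarly for $b_0$ and $c$. The functions $\min\{F,\omega(s)\}$, $\min\{G,\omega(t)\}$ and $\min\{Z,\omega(u)\}$ form a $q$-triple on $\R^k$. Hence Theorem \ref{t:BBL} gives (d) for $a_0,b_0,c$.

Conditions (c) and (d) persist when $a_0$ and $b_0$ are decreased. For large $j$, let $a_j$ be obtained from $a_0$ by replacing its graph over $[0,1/j]$ with the chord from the origin. Let $b_j$ be the average of $b_0$ over $[t-1/j,t]$, with $b_0=0$ on the negative axis, multiplied by a continuous cutoff with compact support in $I$; we let the cutoffs increase to $1$. Then $a_j\leq a_0$ and $b_j\leq b_0$, and $a_j,b_j,c$ satisfy (a)--(d). Moreover,
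\[
\int_I a_j^k\dd\mu\to\int F,\qquad\int_I b_j^k\dd\mu\to\int G.
\]
Since $r>0$, Proposition \ref{p:key} applies for large $j$, with parameters $r_j\to r$. In the limit,
\[
\int Z\geq C(0)\geq\Phi(\lambda r)\int F.\qed
\]

\subsection{The extremals}\label{s:sharp}

On $[0,\infty)$ let $\psi(t)$ be $(1-t)_+^{1/p}$ if $0<p<\infty$, $\chi_{[0,1]}(t)$ if $p=\infty$, $e^{-t}$ if $p=0$, and $(1+t)^{1/p}$ if $p<0$. For $\rho\geq0$ define
\[
f_\rho(x,y)=\psi\bigl(|x|+(|y|-\rho)_+\bigr).
\]
The argument of $\psi$ is jointly convex in $(x,y,\rho)$, and $\psi$ is nonincreasing and $p$-concave. So each $f_\rho$ is $p$-concave, and $(f_0,f_\rho,f_{\lambda\rho})$ is a $p$-triple. All these functions have the same projection $\psi(|x|)$.

Let $q<\infty$, and put $\tau=|q|$ if $q\neq0$ and $\tau=1$ if $q=0$. By scaling, $\int_H\psi(|x|+z)\dd x$ is a constant multiple of $\omega(z/\tau)$ for $z\geq0$, where $\omega$ is extended by zero beyond $I$. Integrating over $H^\perp$ by level sets, we see that $\int f_\rho$ is a constant multiple of $W(\rho,\tau)$. By \eqref{e:WPhi},
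\[
\int f_\rho=\Phi\bigl((1+kq)\rho/\tau\bigr)\int f_0.
\]
Thus equality holds in \eqref{e:main}, and every $r\geq0$ occurs. If $(k,p)=(n,\infty)$, the $f_\rho$ are characteristic functions of balls, and equality holds as well. This completes the proof of Theorems \ref{t:PL} and \ref{t:main}.\qed

\begin{remark*}
For Borel functions, Theorems \ref{t:PL}, \ref{t:main} and \ref{t:meas} remain true if $\pi_H(f)$ and $\pi_H(g)$ are replaced by the maximal sections $\sup_y\int_{y+H}f$ and $\sup_y\int_{y+H}g$. Indeed, by Theorem \ref{t:BBL} the marginals of $f,g,h$ on $H^\perp$ can take the place of $F,G,Z$. The functions $f_\rho$ are again extremal. This extends the section inequalities of \cite{DU} and \cite{CSY} to every codimension.
\end{remark*}

\section{Extension to measurable functions}\label{s:meas}

\subsection{Proof of Theorem \ref{t:meas}}

We may assume that $\int h<\infty$. Let $(F,G,Z)$ be given by Proposition \ref{p:reduction}, and let $S=\sup F\in[0,\infty]$. For $0<v<S$, denote now by $a(v),b(v),c(v)$ the $k$th roots of the volumes of $\{F>v\}$, $\{G>v\}$, $\{Z>v\}$. Then
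\[
\int_0^Sa^k=\int f,\qquad\int_0^Sb^k=\int g,\qquad\int_0^Sc^k\leq\int h.
\]
By the Brunn-Minkowski inequality,
\begin{equation}\label{e:levels}
c\bigl(M_q(v,w,\lambda)\bigr)\geq(1-\lambda)a(v)+\lambda b(w)\qquad\text{whenever }\{G>w\}\neq\emptyset.
\end{equation}
In case (ii) this holds for all $v=w<S$. Hence $c^k\geq(1-\lambda)^ka^k+\lambda^kb^k$, and we integrate.

For (i) we may take $p=-1/n$, so that $q=-1/k$. We use F.~Riesz's rising sun argument. On $[0,S]$ let
\[
\Delta(v)=\int_0^v(b^k-a^k),\qquad\Delta^*(v)=\min\Bigl\{\Delta(S),\ \max_{[0,v]}\Delta\Bigr\}.
\]
The function $\Delta^*$ is continuous and nondecreasing. Since $\Delta(S)\geq0$, it agrees with $\Delta$ at $0$ and at $S$. It is locally constant on the open set $O=\{\Delta\neq\Delta^*\}$. Consequently $\int_Ja^k=\int_Jb^k$ for every component $J$ of $O$. Also $b^k-a^k=(\Delta^*)'\geq0$ almost everywhere outside $O$.

Fix a component $J$. Define $\tilde a(z)=z^{-k-1}a(z^{-k})^k$ if $z>0$ and $z^{-k}\in J$, and $\tilde a(z)=0$ otherwise. Define $\tilde b$ and $\tilde c$ in the same way. The function $(z,\alpha)\mapsto z^{k+1}/\alpha^k$ is convex on $(0,\infty)^2$, so \eqref{e:levels} shows that $(\tilde a,\tilde b,\tilde c)$ is a $(-1)$-triple on $\R$. Theorem \ref{t:BBL} in dimension one, followed by the substitution $v=z^{-k}$, gives
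\[
\int_Jc^k\geq\int_Ja^k=\int_J\bigl(a^k+\lambda^k(b^k-a^k)\bigr).
\]
At a point where $b\geq a$ and $b>0$, \eqref{e:levels} and the binomial theorem give
\[
c^k\geq\bigl(a+\lambda(b-a)\bigr)^k\geq a^k+\lambda^k(b^k-a^k).
\]
The resulting inequality is trivial where $a=b=0$, so it holds almost everywhere outside $O$. Adding the contributions proves (i).\qed

\subsection{Optimality of the hypotheses}

\begin{prop}\label{p:limits}\leavevmode
\begin{enumerate}
\item[(i)] Let $k\geq2$, $p>-1/n$ and $(k,p)\neq(n,\infty)$. Then \eqref{e:main} can fail if $f$ is not $p$-concave, even when $g$ is the characteristic function of a cube and $\pi_H(f)=\pi_H(g)$.
\item[(ii)] For $p=-1/n$, the bound in Theorem \ref{t:meas}\,(i) is best possible for every $\lambda$ and every ratio $\int g/\int f\geq1$, even among $p$-concave functions with a common projection.
\item[(iii)] Let $k\geq2$ and $p<-1/n$, or let $k=1<n$ and $p<-1/(n-1)$. Then for some $\lambda$ there is a $p$-triple of $p$-concave functions with $\pi_H(f)=\pi_H(g)$ and $\int h<\int f=\int g$.
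\end{enumerate}
\end{prop}

\begin{proof}
Choose coordinates with $H=\R^{n-k}\times\{0\}$, and let $U=[0,1]^n$.

(i) Fix $w>1$ and let $g=\chi_U$. Let $f_0=\delta\chi_{\nu U}$, where $\nu=w^{-\gamma}$ and $\delta\nu^n=1/w$. The functions $f_0$, $g$ and
\[
h_0=M_p(\delta,1,\lambda)\,\chi_{((1-\lambda)\nu+\lambda)U}
\]
form a $p$-triple with $\int h_0=M_\gamma(1/w,1,\lambda)$. Since $\pi_H(f_0)=w^{k\gamma-1}<1$, there is $\eta\in(0,1]$ for which $f=\max\{f_0,\eta\chi_{U\cap H}\}$ satisfies $\pi_H(f)=1$. We still have $\int f=1/w$.

Let $h$ be the maximum of $h_0$ and the characteristic function of $(1-\lambda)(U\cap H)+\lambda U$, a set of volume $\lambda^k$. Then $(f,g,h)$ is a $p$-triple. Define $r_0>0$ by $(1+\gamma r_0)^{1/\gamma}=w$. As $k\geq2$,
\[
\frac{\int h}{\int f}\leq M_\gamma(1,w,\lambda)+w\lambda^k=1+\lambda r_0+O(\lambda^2)\qquad(\lambda\to0).
\]
Since $k\gamma<1$, the $(k+1)$st derivative of $(1+\gamma r)^{1/\gamma}$ is positive, and so $\Phi(r_0)<w$. The solution of $\Phi(r)=w$ therefore satisfies $r>r_0$. As $\Phi(\lambda r)\geq1+\lambda r$, inequality \eqref{e:main} fails for small $\lambda$.

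(ii) The extremals of Section \ref{s:sharp} for any $p'>-1/n$ are admissible. Fix the ratio $w=\Phi_{k,\gamma}(r)$ and let $p'\downarrow-1/n$, so that $\gamma\to-\infty$. For $1\leq j\leq k$, the coefficient of $r^j$ in $\Phi$ is asymptotic to $|\gamma|^{j-1}/j$. The term with $j=k$ forces $r=O(|\gamma|^{1/k-1})$, so the terms with $1\leq j<k$ tend to zero. Hence $\Phi(\lambda r)\to1+\lambda^k(w-1)$.

(iii) For $k=1$, take $f=\chi_U$ and $g=\nu^{1-n}\chi_{[0,\nu]^{n-1}\times[0,1]}$ with $\nu>1$. Their integrals and the integrals of their projections all equal $1$. The smallest admissible $h$ has integral
\[
M_p(1,\nu^{1-n},\lambda)\big/M_{-1/(n-1)}(1,\nu^{1-n},\lambda)<1.
\]

Let $k\geq2$. An example for one value of $p$ serves for all smaller values. So we may assume that $m=n-k+1/p$ is negative, while $N=n+1/p$ is positive. For $\varepsilon,L>0$ let
\begin{align*}
f&=(1+|x|+|y|/\varepsilon)^{1/p}\chi_{\{|y|\leq L\}},\qquad g=(1+|x|)^{1/p}\chi_{\{|y|\leq1\}},\\
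h&=\bigl(1+|x|+(|y|-\lambda)_+/\varepsilon\bigr)^{1/p}\chi_{\{|y|\leq(1-\lambda)L+\lambda\}}.
\end{align*}
This is a $p$-triple of $p$-concave functions with a common projection. Up to a common factor, $\int g=1$ and
\[
\int f=k\int_0^L\Bigl(1+\frac z\varepsilon\Bigr)^mz^{k-1}\dd z,\qquad
\int h=\lambda^k+k\int_0^{(1-\lambda)L}\Bigl(1+\frac z\varepsilon\Bigr)^m(z+\lambda)^{k-1}\dd z.
\]
Since $N>0$, we can choose $L=L(\varepsilon)$ so that $\int f=1$. As $\varepsilon\to0$, bounded intervals contribute $o(1)$ to both integrals, so $L\to\infty$. As $z\to\infty$, both integrands are asymptotic to $\varepsilon^{-m}z^{N-1}$, uniformly in $\varepsilon\leq1$. It follows that $\int h\to\lambda^k+(1-\lambda)^N$, which is less than $1$ for small $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T. Bonnesen and W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

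\bibitem{Bo} C. Borell, Convex set functions in $d$-space, \emph{Period. Math. Hungar.} 6 (1975), 111--136.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CSY} A. Colesanti, E. Saor\'in G\'omez and J. Yepes Nicol\'as, On a linear refinement of the Pr\'ekopa-Leindler inequality, \emph{Canad. J. Math.} 68 (2016); arXiv:1503.08297.

\bibitem{DU} S. Dancs and B. Uhrin, On a class of integral inequalities and their measure-theoretic consequences, \emph{J. Math. Anal. Appl.} 74 (1980), 388--400.

\bibitem{Di} V. I. Diskant, A generalization of Bonnesen's inequalities, \emph{Soviet Math. Dokl.} 14 (1973), 1728--1731.

\bibitem{G} R. J. Gardner, The Brunn-Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

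\bibitem{Ha} A. Harel, Convexity properties of the Erlang loss formula, \emph{Oper. Res.} 38 (1990), 499--505.

\bibitem{HM} R. Henstock and A. M. Macbeath, On the measure of sum-sets. I, \emph{Proc. London Math. Soc.} (3) 3 (1953), 182--194.

\bibitem{HY1} M. A. Hern\'andez Cifre and J. Yepes Nicol\'as, Refinements of the Brunn-Minkowski inequality, \emph{J. Convex Anal.} 21 (2014), 727--743.

\bibitem{HY2} M. A. Hern\'andez Cifre and J. Yepes Nicol\'as, Brunn-Minkowski and Pr\'ekopa-Leindler's inequalities under projection assumptions, \emph{J. Math. Anal. Appl.} 445 (2017), 1257--1271.

\bibitem{Le} L. Leindler, On a certain converse of H\"older's inequality. II, \emph{Acta Sci. Math. (Szeged)} 33 (1972), 217--223.

\bibitem{Pr} A. Pr\'ekopa, Logarithmic concave measures with application to stochastic programming, \emph{Acta Sci. Math. (Szeged)} 32 (1971), 301--316.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

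\end{thebibliography}

\end{document}
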